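\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ecl}{E^{\rm cl}}

\begin{document}

\begin{center}
{\large\bf Threshold for magnon bound states and loss of $\eta$-pairing\\
in the $XXZ$ model in higher dimensions}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the ferromagnetic spin-1/2 $XXZ$ model with anisotropy
$\Delta\geq1$ at fixed magnetization in $d$ dimensions. It gives the exact
ground state of a generalized Hubbard model with broken $\eta$-symmetry and
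large but finite attraction. For $d\geq3$ we prove that $N$ magnons have
positive binding energy if and only if $\Delta>\Delta_c(N)$, where
$\Delta_c(N)-1\sim c_dN^{-2/d}$ and $c_d$ is given by a classical variational
problem. For fixed $(\Delta-1)N^{2/d}>c_d$ and large $N$, all magnons form a
single bound state. We also prove, in every dimension, that off-diagonal
long-range order survives on lattices of side $L\to\infty$ if and only if
$(\Delta-1)L^2$ stays bounded. At half filling the order parameter starts to
decrease at $(\Delta-1)L^2=2\pi^2/d$.
\end{abstract}

\noindent Short title: Magnon bound states and $\eta$-pairing in higher dimensions

\bigskip\bigskip

Yang's $\eta$-pairing states \cite{Yang} are among the few exact eigenstates
of interacting electrons with off-diagonal long-range order (ODLRO). They are
ground states of the supersymmetric Hubbard model \cite{EKS} and of many other
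models with $\eta$-symmetry \cite{dBKS}. Albertini, Korepin and
Schadschneider \cite{AKS} asked what happens when a nearest-neighbour
attraction breaks this symmetry. For a chain with $U\to-\infty$ they were led
to the $XXZ$ ferromagnet with $\Delta>1$. They found that a single $N$-string
has the lowest energy among the string solutions of the Bethe equations, and
concluded that the ground state is a bound state without ODLRO. In higher
dimensions they expected superconductivity to survive.

The bound states of the chain have since been treated rigorously \cite{NS}.
On other graphs, droplets have been analysed for strong anisotropy, with the
hopping as a perturbation \cite{FS}. The question of \cite{AKS} concerns the
opposite regime, close to $\Delta=1$. Here the classical theory of magnon drops
of Ivanov and Kosevich \cite{IK} predicts that a three-dimensional bound state
needs a minimal number of magnons. For the ring, fluctuating hydrodynamics
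predicts an instability of the uniform state at $\Delta-1$ of order $L^{-2}$
\cite{ADLW}, and gives the energy beyond it \cite{LGW}. We know of no rigorous
derivation of these predictions from the spin-1/2 Hamiltonian.

In this letter we extend both conclusions of \cite{AKS} to higher dimensions
and find the sharp conditions for them. We use neither the Bethe Ansatz nor a
large spin. The main difficulty is to show that the binding energy vanishes
exactly below the threshold, which no approximation of the energy can decide
by itself.

Let $\Lambda$ be the periodic $d$-dimensional cubic lattice of side $L\geq3$,
with bonds $b=\av{xy}$, and put
$\eta_x^\dagger=c^\dagger_{x\down}c^\dagger_{x\up}$. The model of \cite{AKS},
with their couplings $X=t$, $Y=-1$, $V=-\Delta/2$, is
\begin{align}
{\cal H}=\sum_{\av{xy}}\Bigl[&-t\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}
+c^\dagger_{y\sigma}c_{x\sigma})(1-n_{x,-\sigma}-n_{y,-\sigma})
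-\eta_x^\dagger\eta_y-\eta_y^\dagger\eta_x\nonumber\\
&-\frac\Delta2(n_{x\up}+n_{x\down}-1)(n_{y\up}+n_{y\down}-1)
+\frac{J_\perp}2(S_x^+S_y^-+S_x^-S_y^+)+J_zS^z_xS^z_y\Bigr]\nonumber\\
&+U\sum_x(n_{x\up}-\tfrac12)(n_{x\down}-\tfrac12).
\label{hub}
\end{align}
A state of $2N$ electrons without singly occupied sites is a function
$\psi(\om)$ of the set $\om$ of the $N$ doubly occupied sites. We call these
pairs magnons and write $n_x=\eta_x^\dagger\eta_x$. Let $\om^{xy}$ be $\om$
with the occupations of $x$ and $y$ exchanged, and let
$T_{xy}\psi(\om)=\psi(\om^{xy})$. Up to a constant, ${\cal H}$ acts on such
states as the $XXZ$ Hamiltonian
\be
H=K+\eps P,\qquad K=\sum_{\av{xy}}(1-T_{xy}),\qquad
P=\sum_{\av{xy}}(n_x-n_y)^2,\qquad\eps=\Delta-1\geq0.
\label{xxz}
\ee
We also consider $H$ on $\Lambda=\Z^d$, where it is bounded for each $N$. In
both cases $E_N$ denotes the bottom of its $N$-magnon spectrum. Thus $E_0=0$
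and $E_1=2d\eps$.

We first observe that
\be
|E_{N+1}-E_N|\leq2d\eps.
\label{lip}
\ee
For $E<E_N$ the function $\phi=(H-E)^{-1}\delta_{\om_0}$ is strictly positive
and satisfies $H\phi\geq E\phi$ pointwise. Now
$\eta^\dagger=\sum_x\eta_x^\dagger$ commutes with $K$, and an added magnon
changes $P$ by at most $2d$. Hence
$H\eta^\dagger\phi\geq(E-2d\eps)\eta^\dagger\phi$ pointwise. As the
off-diagonal elements of $H$ are non-positive, this gives
$E_{N+1}\geq E-2d\eps$. The other half of (\ref{lip}) follows from
particle-hole symmetry on the periodic lattice, and by adding a distant magnon
on $\Z^d$.

It follows that the limit $U\to-\infty$ is not needed. Put
$t_*=\max(|t|,|J_\perp|/2+|J_z|/4)$ and normalize ${\cal H}$ to agree with $H$
on paired states. Each bond term conserves the number of singly occupied sites
on the bond, and is at least $\Delta/2-t_*$ when this number is not zero. Take
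a state of $2N$ electrons with $N_s$ singly occupied sites. On each site
(after a Jordan--Wigner transformation) measure whether it is singly occupied,
and if so empty it. The result is a mixed state of $N-N_s/2$ pairs. At most
$2dN_s$ bonds are affected, and each of them now has energy at most $\Delta$.
By (\ref{lip}) the energy of the original state is at least
$E_N-N_s[d\eps+d(\Delta+2t_*)+U/2]$. So for
\be
-U>2d\,(2\Delta-1+2t_*)
\label{Ubound}
\ee
the ground state of (\ref{hub}) with $2N$ electrons is that of (\ref{xxz}), for
all $L$ and $N$.

To state the results we need the classical energy of \cite{IK,LGW},
\be
\Ecl_N=\inf\Bigl\{\int\bigl(|\nabla u|^2+2d\eps\sin^2u\cos^2u\bigr)\ :\
\int\sin^2u=N\Bigr\}.
\label{class}
\ee
The integrals are over $\R^d/L\Z^d$ or $\R^d$. Profiles $u$ always belong to
the Sobolev space $H^1$ and take values in $[0,\pi/2]$. We assume
$0<N<|\Lambda|$ and set
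\[
R=N^{1/d},\qquad\kappa=\eps R^2,\qquad\alpha=\frac1{6d(d+2)}.
\]
Positive constants $C,c$ may depend on $d$ and on fixed parameters such as $A$
and $\theta$ below, but not on $N$, $L$ or $\eps$.

\medskip\noindent
(I) {\it Let $d\geq1$ and $\kappa\leq A$. On $\Z^d$ and on every periodic
lattice,}
\be
|E_N-\Ecl_N|\leq CN^{-\alpha}R^{d-2}.
\label{energy}
\ee

\medskip\noindent
(II) {\it Let $\Lambda=\Z^d$ with $d\geq3$, and define
\be
c_d=\inf\Bigl\{\frac{\int|\nabla u|^2}{2d\int\sin^4u}\ :\
\int_{\R^d}\sin^2u=1\Bigr\}.
\label{cd}
\ee
Then $c_d>0$. For $N\geq2$ the binding energy $B_N=NE_1-E_N$ is zero for
$\Delta\leq\Delta_c(N)$ and positive for $\Delta>\Delta_c(N)$, where
\be
\Delta_c(N)=1+c_d\,N^{-2/d}\bigl(1+O(N^{-\alpha})\bigr).
\label{thr}
\ee
If $c_d+\theta\leq\kappa\leq A$ with $\theta>0$ and $N$ is large enough, all
$N$ magnons form one bound state, in the sense that}
\be
E_N\leq E_k+E_{N-k}-c\,\eps\qquad(k=1,\ldots,N-1).
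\label{strict}
\ee

\medskip\noindent
Inequality (\ref{strict}) replaces the comparison of one string with two
strings in \cite{AKS}. By (\ref{thr}), the smallest bound cluster contains
$(c_d/\eps)^{d/2}(1+o(1))$ magnons as $\Delta\to1^+$.

On the periodic lattice the ground state is unique, positive and translation
invariant by the Perron--Frobenius theorem. Put
$M=L^{-2d}\av{\eta^\dagger\eta}$. Then $L^dM$ is the largest eigenvalue of the
matrix $\av{\eta_x^\dagger\eta_y}$, and ODLRO means that $M$ stays away from
zero.

\medskip\noindent
(III) {\it For all $d\geq1$, $\Delta>1$, $L$ and $N$ the ground state satisfies
\be
M\leq\frac CL\Bigl(1+\frac1{\sqrt{\Delta-1}}\Bigr).
\label{Mbound}
\ee
If $L\to\infty$ with $N/L^d\to\bar\rho\in(0,1)$ and
$\eps L^2\to\gamma<\infty$, then
\be
0<M_-\leq\liminf M\leq\limsup M\leq M_+.
\label{Mlim}
\ee
Here $M_\pm$ are the largest and smallest values of $(\int\sin u\cos u)^2$
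among the minimizers of
\be
{\cal E}(u)=\int_{\R^d/\Z^d}\bigl(|\nabla u|^2+2d\gamma\sin^2u\cos^2u\bigr),
\qquad\int\sin^2u=\bar\rho.
\label{torus}
\ee
There is a number $\gamma_c$ such that $M\to\bar\rho(1-\bar\rho)$ for
$\gamma<\gamma_c$ and $M_+<\bar\rho(1-\bar\rho)$ for $\gamma>\gamma_c$. It
satisfies}
\be
\frac{2\pi^2}d\leq\gamma_c\leq\frac{\pi^2}{2d\,\bar\rho(1-\bar\rho)}.
\label{gammac}
\ee

\medskip
The proofs use three elementary estimates. Distances $|v|$ are taken in the
$\ell^1$ norm, and $e_i$ are the unit vectors. For a normalized state we write
\[
\rho_x=\av{n_x},\qquad p_{xy}=\av{(n_x-n_y)^2},\qquad
D_{xy}=\av{1-T_{xy}}=\tfrac12\|(1-T_{xy})\psi\|^2.
\]
The exchange $T_{x,x+v}$ is a product of bond exchanges along a path of length
$|v|$, each occurring at most twice. The triangle and Schwarz inequalities then
give the moving particle estimate familiar from exclusion processes \cite{KL},
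\be
\sum_xD_{x,x+v}\leq4|v|^2\av K.
\label{move}
\ee
Secondly, a hermitian $O$ which anticommutes with $T_{xy}$ has
$\av O={\rm Re}\av{(1-T_{xy})\psi,O\psi}$. Hence
\be
(\rho_x-\rho_y)^2\leq2D_{xy}\,p_{xy},\qquad
\av{n_z(n_x-n_y)}^2\leq2D_{xy}\,\rho_z\quad(z\neq x,y).
\label{schwarz}
\ee
Since $p_{xy}\leq\rho_x+\rho_y$, this yields
$\sum_x|\rho_x-\rho_{x+v}|\leq C|v|\sqrt{N\av K}$. Thirdly, for real functions
$\chi_a(\om)$ with $\sum_a\chi_a^2=1$ we have the localization (IMS) formula
\begin{align}
\sum_a\av{\chi_a\psi,K\chi_a\psi}-\av K
&=\frac12\sum_{\om,b,a}\bar\psi(\om)\psi(\om^b)
\bigl(\chi_a(\om)-\chi_a(\om^b)\bigr)^2\nonumber\\
&\leq\frac12\sum_{\om,b,a}|\psi(\om)|^2\bigl(\chi_a(\om)-\chi_a(\om^b)\bigr)^2.
\label{ims}
\end{align}
For each $\om$ at most $2dN$ bonds contribute.

\medskip
We begin with the upper bound in (I). Both energies lie in $[0,2d\eps N]$ and
$\eps N\leq AR^{d-2}$, so we may take $N$ large. Let $u$ be a profile in
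(\ref{class}) with energy at most $CR^{d-2}$, and let $u_x$ be its average over
the unit cube centred at $x$. The state
\be
\prod_x(\cos u_x+\sin u_x\,\eta_x^\dagger)|0\rangle
\label{prod}
\ee
has $\rho_x=\sin^2u_x$ and
$\av K=\sum_{\av{xy}}\sin^2(u_x-u_y)\leq\int|\nabla u|^2$. Here and below we
regard $\rho$ also as a function which is constant on the unit cubes. The
Poincar\'e inequality on these cubes gives
$\|\rho-\sin^2u\|_1\leq C\|u\|_2\|\nabla u\|_2\leq CN/R$. Moreover
$|p_{xy}-2\rho_x(1-\rho_x)|\leq|\rho_x-\rho_y|$, whose sum over the bonds is at
most $CN/R$. Thus $\av P=2d\int\sin^2u\cos^2u+O(N/R)$. The magnon number has
mean $N+O(N/R)$ and variance $O(N)$. With (\ref{lip}) we obtain
$E_N\leq\Ecl_N+C\eps(N/R+\sqrt N)$, which is enough.

For the lower bound we suppress density fluctuations by a weak measurement.
Conditioning on measurements is known from mean-field approximations
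\cite{BH}. Here it must be done at a cost much below $R^{d-2}$. Put
\[
\delta=R^{-1/6},\qquad\ell=\delta R,\qquad\lambda=\delta^3,
\]
and let $j(v)$ be the probability distribution proportional to
$(1-|v|/\ell)_+^2$. Given $\om$, let $h=(h_z)$ be independent Poisson variables
with means $\lambda(j*n)_z$, and set $\chi_h(\om)={\rm Prob}(h|\om)^{1/2}$. The
outcome $h$ has probability $\|\chi_h\psi\|^2$ and leaves the state
$\psi_h=\chi_h\psi/\|\chi_h\psi\|$. We denote the average over $h$ by
$\mathbb E$. For Poisson distributions
\[
\sum_h\chi_h(\om)\chi_h(\om')=\exp\Bigl[-\frac\lambda2\sum_z
\Bigl(\sqrt{(j*n)_z}-\sqrt{(j*n')_z}\Bigr)^2\Bigr].
\]
Using $|\sqrt{a+s}-\sqrt{a+s'}|\leq|\sqrt s-\sqrt{s'}|$ we find
\be
1-\sum_h\chi_h(\om)\chi_h(\om^{xy})\leq
\lambda\min\bigl(1,C|x-y|^2\ell^{-2}\bigr).
\label{overlap}
\ee

Let $m=j*j*n$ and $\cV=\sum_x(\av{m_x^2}-\av{m_x}^2)$. Note that $|\psi_h|^2$
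is the conditional distribution of $\om$ given $h$. The conditional mean of
$m_x$ has no larger mean square error than the estimate $(j*h)_x/\lambda$.
Therefore $\mathbb E\cV_h\leq N\lambda^{-1}\sum_vj(v)^2\leq
CN/(\lambda\ell^d)$. Since $\lambda\ell^d\geq\delta^{-2}$, this and
(\ref{ims}), (\ref{overlap}) give
\be
\mathbb E\av H_h\leq\av H+C\delta R^{d-2},\qquad
\mathbb E\cV_h\leq C\delta^2N.
\label{meas}
\ee

In a state with small $\av K$ and $\cV$ neighbouring sites are nearly
uncorrelated. Indeed, for $y=x+e_i$,
\[
p_{xy}-2\rho_x(1-\rho_x)=\rho_y-\rho_x-2\av{n_x(n_y-m_x)}
-2\rho_x\av{m_x-n_x}-2\av{n_x(m_x-\av{m_x})}.
\]
Now $m_x$ is an average of $n_{x+v}$ over $|v|\leq2\ell$, in which $v=0$ has
weight at most $C\ell^{-d}$. We apply the Schwarz inequality to the last term,
and (\ref{move}), (\ref{schwarz}) to the others. The result is
\be
\Gamma:=\sum_{x,i}|p_{x,x+e_i}-2\rho_x(1-\rho_x)|
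\leq C\bigl(\ell\sqrt{N\av K}+N\ell^{-d}+\sqrt{N\cV}\bigr).
\label{Gamma}
\ee

Next we attach a classical profile to such a state. Suppose that
$\av K\leq CR^{d-2}$ and $\Gamma\leq C\tau^{d+2}N$, where
$R^{-1/2}\leq\tau\leq1/2$. We claim that there is a profile with
$\int\sin^2u=N$ and
\be
\int|\nabla u|^2\leq(1+C\tau)\av K,\qquad
\|\rho-\sin^2u\|_1+\Bigl|\av P-2d\int\sin^2u\cos^2u\Bigr|\leq C\tau N.
\label{smooth}
\ee
Let $r=\tau R$, and let $\Theta$ be the probability density on $\R^d$
proportional to $e^{-|z|/r}$. Define $f=\sin^2u=\Theta*\rho$, extending $\rho$
periodically if $\Lambda$ is finite. Then $0<f<1$ and
$\|f-\rho\|_1\leq Cr\sum_{\av{xy}}|\rho_x-\rho_y|\leq C\tau N$. Together with
the bound on $\Gamma$ this proves the second inequality.

For the first, write $f=\sum_x\Theta_x\rho_x$, where $\Theta_x(z)$ is the
integral of $\Theta(z-\cdot)$ over the cube at $x$. We have
$\sum_x\Theta_x=\int\Theta_x=1$, and a unit shift changes $\Theta$ by a factor
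of at most $e^{1/r}$. Hence
$|\partial_if|\leq e^{1/r}\sum_x\Theta_x|\rho_{x+e_i}-\rho_x|$, and
(\ref{schwarz}) gives
\[
(\partial_if)^2\leq2e^{2/r}\,\bar p\,\sum_x\Theta_xD_{x,x+e_i},
\qquad\bar p=\sum_x\Theta_x\,p_{x,x+e_i}.
\]
From $p_{xy}\leq\min(\rho_x+\rho_y,2-\rho_x-\rho_y)$ we get
$\bar p\leq2e^{1/r}\min(f,1-f)$. From Jensen's inequality we get
$\bar p\leq2f(1-f)+Cr^{-d}\Gamma\leq2f(1-f)+C\tau^2$ (on the periodic lattice
note that $r\leq L$). We use the first bound where $\min(f,1-f)\leq\tau$ and
the second elsewhere. Thus $\bar p\leq2(1+C\tau)f(1-f)$ everywhere. As
$(\partial_iu)^2=(\partial_if)^2/(4f(1-f))$ and $1/r\leq\tau$, integration
proves (\ref{smooth}).

Now take $\psi$ with $\av H\leq E_N+\delta R^{d-2}$. Both $\av H_h-E_N$ and
$\cV_h$ are non-negative. By (\ref{meas}) there is therefore an outcome with
$\av H_h\leq E_N+C\delta R^{d-2}$ and $\cV_h\leq C\delta^2N$. By (\ref{Gamma})
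it has $\Gamma\leq C\delta N$. Applying (\ref{smooth}) with
$\tau=\delta^{1/(d+2)}=N^{-\alpha}$ gives $\Ecl_N\leq E_N+C\tau R^{d-2}$, and
(I) is proved.

\medskip
We turn to (II), so that $\Lambda=\Z^d$ and $d\geq3$. Let
$W=\sum_{\av{xy}}n_xn_y$. Then $H=NE_1+K-2\eps W$. Hence $B_N>0$ exactly when
$\eps$ exceeds
\be
\Delta_c(N)-1=\inf_\psi\frac{\av K}{2\av W}.
\label{ratio}
\ee
By (\ref{lip}), $B_N$ is non-negative and non-decreasing in $N$. Rescaling
(\ref{class}) by $R$ turns (I) into
\be
B_N=\eps N\beta(\kappa)+O(N^{-\alpha}R^{d-2}),\qquad
\beta(\kappa)=\sup_{\int\sin^2u=1}\int\bigl(2d\sin^4u-\kappa^{-1}|\nabla u|^2\bigr).
\label{BN}
\ee

For these profiles $\int\sin^4u\leq1$. The Sobolev inequality for $\sin u$
gives $\int\sin^4u\leq C(\int|\nabla u|^2)^s$, with $s=3/2$ for $d=3$ and
$s=d/(d-2)$ for $d\geq4$. Since $s>1$, it follows that $c_d>0$ and that
$\int\sin^4u\geq c$ along a minimizing sequence of (\ref{cd}). Consequently
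$\beta(\kappa)\geq c(1-c_d/\kappa)$ for $\kappa>c_d$. For $\kappa\leq c_d$ we
have $\beta=0$, the supremum being approached by widely spread profiles. As
$\beta$ is convex in $1/\kappa$, it is continuous, and strictly increasing on
$[c_d,\infty)$. By (\ref{BN}), $B_N>0$ for $\kappa=c_d+CN^{-\alpha}$ with a
suitable $C$. This is the upper bound in (\ref{thr}).

The lower bound needs a separate estimate for dilute states, where $\av K$ and
$\eps\av W$ can be smaller than the error in (\ref{BN}). We measure
concentration by
\[
\cY(\om)=N^{-1}\,\#\{(x,y)\in\om\times\om:\ 0<|x-y|\leq2R\}\ \leq N.
\]
Let $1/N\leq\mu\leq1$, and let $\psi$ be supported on finitely many
configurations, all with $\cY\leq\mu^2N$. We claim that
\be
\av W\leq C\mu^{1/(4d)}R^2\av K,
\label{dilute}
\ee
with $C$ depending on $d$ only.

Suppose that $x$ and $z_0=x+e_i$ belong to $\om$. We send the magnon at $z_0$
to infinity along a random path $z_0,z_1,\ldots$ with steps in
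$\{e_1,\ldots,e_d\}$. Following \cite{LP}, we draw the steps from a P\'olya urn
which starts with one ball of each of $d$ colours. Then $z_k$ is uniformly
distributed over its possible values, so each value has probability at most
$C(k+1)^{1-d}$. Also $|z_k-x|=k+1$. Put $\om_0=\om$ and
$\om_{k+1}=\om_k^{z_kz_{k+1}}$. Since $z_k\in\om_k$, we have $\psi(\om_k)=0$
for large $k$. The weights $w(k)=R(1+k/R)^{3/2}$ satisfy
$\sum_{k\geq1}1/w(k)\leq2$, so
\[
|\psi(\om)|^2\leq2\sum_{k\geq0}w(k+1)\,|\psi(\om_k)-\psi(\om_{k+1})|^2.
\]
For a fixed path the map $\om\mapsto\om_k$ is injective, and $x\in\om_k$. We
average over the path and sum over $\om$, $x$ and $i$:
\be
\av W\leq C\sum_{\om,z,i}|\psi(\om)-\psi(\om^{z,z+e_i})|^2
\sum_{x\in\om,\ x\neq z}\frac{w(|x-z|)}{|x-z|^{d-1}}.
\label{flow}
\ee

Only configurations within one hop of the support of $\psi$ contribute to
(\ref{flow}). They have at most $\mu N+2\leq3\mu N$ magnons in any ball of
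radius $R$. The terms with $|x-z|\leq R$ in the inner sum thus give at most
$CR(\mu N)^{1/d}$. The shell $2^kR<|x-z|\leq2^{k+1}R$ holds at most
$N\min(1,C\mu2^{kd})\leq CN\mu^{1/(4d)}2^{k/4}$ magnons, and each contributes
at most $CR^{2-d}2^{k(5/2-d)}$. The sum over $k\geq0$ converges because
$d\geq3$. So the inner sum is at most $C\mu^{1/(4d)}R^2$, which proves
(\ref{dilute}).

With $\mu=1$ we obtain $W\leq CR^2K$ without restriction. Also
$\av{n_xn_{x+v}}\leq2\av{n_xn_{x+e_1}}+4D_{x+e_1,x+v}$ for $v\neq0$, by the
triangle inequality. With (\ref{move}) we have, in every state,
\be
\av W+\av\cY\leq CR^2\av K.
\label{crude}
\ee

Fix $\mu>0$ so small that (\ref{dilute}) implies $2c_dR^{-2}\av W\leq\av K$.
Choose functions $\chi_1,\chi_2$ of $\cY$ with $\chi_1^2+\chi_2^2=1$ and slopes
at most $C/N$, such that $\chi_1=0$ for $\cY\geq\mu^2N$ and $\chi_2=0$ for
$\cY\leq\mu^2N/2$. Let $\psi$ be any normalized state of finite support. By
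(\ref{crude}),
\be
\|\chi_2\psi\|^2\leq{\rm Prob}(\cY\geq\mu^2N/4)\leq CR^{2-d}\av K.
\label{prob}
\ee
A hop changes $\cY$ by at most 2. For large $N$ the error in (\ref{ims}) is
therefore at most $C/N$ times the probability in (\ref{prob}). To $\chi_1\psi$
we apply (\ref{dilute}). To $\chi_2\psi$ we apply (\ref{BN}) at $\kappa=c_d$,
which says that $2c_dR^{-2}W\leq K+CN^{-\alpha}R^{d-2}$. Adding the two bounds,
\[
2c_dR^{-2}\av W\leq(1+C/N)\av K+CN^{-\alpha}R^{d-2}\|\chi_2\psi\|^2
\leq(1+CN^{-\alpha})\av K.
\]
In view of (\ref{ratio}) this completes the proof of (\ref{thr}).

\medskip
We now prove (\ref{strict}). Here $c_d+\theta\leq\kappa\leq A$, so $\eps N$ and
$R^{d-2}$ are of the same order. The delicate case is the removal of a single
magnon, whose cost is far below the error in (\ref{BN}). We shall show that the
energy is almost concave in the magnon number, which allows us to differentiate
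(\ref{BN}). Fix $\vartheta>0$ such that $B_n\geq c\eps N$ for
$(1-\vartheta)N\leq n\leq N$, and consider such $n$. We pin the droplet by a
very weak field,
\[
H'=H-\eps N^{-3/2}G_0,\qquad
G_a=\sum_x\Bigl(1-\frac{|x-a|}{4R}\Bigr)_+n_x\qquad(a\in\Z^d).
\]
Let $F_n$ be the bottom of the $n$-magnon spectrum of $H'$. Then
\be
E_n-\eps N^{-1/2}\leq F_n\leq E_n-c\,\eps N^{-1/2}.
\label{pin}
\ee

The first inequality is clear. For the second, let $\psi$ be a finitely
supported $n$-magnon state with $\av H$ arbitrarily close to $E_n$. Repeat the
above localization for $n$ magnons, with $\mu$ so small that (\ref{dilute})
implies $2\eps\av W\leq\av K$. This gives
$c\eps N\leq\av{2\eps W-K}\leq2d\eps N\|\chi_2\psi\|^2+C/N$. So with
probability at least $c$ some magnon has $cN$ others within distance $2R$. In
that event $\sum_aG_a^3\geq cN^4$. Put $Q=(N^3+\sum_aG_a^2)^{1/2}$, so that
$N^3\leq Q^2\leq CN^3$. We apply (\ref{ims}) to the functions $G_a/Q$ together
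with $N^{3/2}/Q$. A hop changes the vector $(G_a)$ by a vector of squared
length at most $CR^{d-2}$, so the error is at most
$CN\cdot R^{d-2}/N^3\leq C\eps/N$. Translating each piece $G_a\psi/Q$ by $-a$
and using all pieces as trial states for $H'$, we get
\[
F_n\leq\av H+C\eps/N-\eps N^{-3/2}\Bigl\langle Q^{-2}\sum_aG_a^3\Bigr\rangle.
\]
This proves (\ref{pin}) for large $N$.

Let $\phi\geq0$ run through a minimizing sequence for $F_n$. Then
$\|(H'-F_n)\phi\|\to0$ and $\av K\leq CR^{d-2}$. By (\ref{pin}), the ball $\cB$
of radius $4R$ about the origin eventually has
$\sum_{x\in\cB}\rho_x\geq c'N$ with a constant $c'>0$. This forces pair
correlations at distances of order $R$. To see it, let $0<\zeta\leq1$ and
$\zeta R/2\leq|v|\leq\zeta R$. The translates
$\cB+k\lceil18/\zeta\rceil v$, $k=1,\ldots,\lceil2/c'\rceil$, are disjoint, so
one of them has mass at most $c'N/2$. They lie in a ball $\cB'$ of radius $CR$
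about the origin, with $C$ independent of $\zeta$. Telescoping in steps of $v$
gives $\sum_{x\in\cB'}|\rho_x-\rho_{x+v}|\geq c\zeta N$. Since
$2\av{\eta_x^\dagger\eta_y}=p_{xy}-D_{xy}\geq|\rho_x-\rho_y|-D_{xy}$, we obtain
from (\ref{move})
\[
2\sum_{x\in\cB'}\av{\eta_x^\dagger\eta_{x+v}}\geq(c\zeta-C\zeta^2)N.
\]
Fix $\zeta$ so that the bracket is positive. Let $g_x$ be 1 within distance $R$
of $\cB'$ and decrease linearly to zero over a further distance $R$, and put
$\eta_g=\sum_xg_x\eta_x$. All $\av{\eta_x^\dagger\eta_y}$ are non-negative and
there are at least $cN$ admissible vectors $v$. Hence
$\|\eta_g\phi\|^2\geq cN^2$.

We can now use the double commutator argument of Horsch and von der Linden
\cite{HL}, with $O=\eta_g+\eta_g^\dagger$. Since $T_{xy}$ is invariant under a
common rotation of both spins, $\|[O,[T_{xy},O]]\|\leq C(g_x-g_y)^2$. Thus
$\|[O,[H',O]]\|\leq C\eps N$, and along the sequence
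\[
(F_{n-1}-F_n)\|\eta_g\phi\|^2+(F_{n+1}-F_n)\|\eta_g^\dagger\phi\|^2
\leq\av{O\phi,(H'-F_n)O\phi}\leq C\eps N+o(1).
\]
The two squared norms differ by at most $\|[\eta_g,\eta_g^\dagger]\|\leq CN$,
and $|F_{n+1}-F_n|\leq C\eps$ by (\ref{lip}). Therefore
\be
F_{n+1}-2F_n+F_{n-1}\leq C\eps/N.
\label{concave}
\ee
For $k=\lfloor\vartheta'N\rfloor$ with $0<\vartheta'\leq\vartheta$ this gives
$F_N-F_{N-1}\leq(F_N-F_{N-k})/k+C\vartheta'\eps$. By (\ref{BN}) and the
monotonicity of $\beta$, we have
$B_N-B_{N-k}\geq\eps k\beta(\kappa)-o(\eps N)$ as $N\to\infty$. With
(\ref{pin}) and a small fixed $\vartheta'$ we arrive at
\be
B_N-B_{N-1}\geq\eps\bigl(\beta(\kappa)-C\vartheta'-o(1)\bigr)\geq c\,\eps.
\label{one}
\ee

Finally let $1\leq k\leq N/2$. If $B_k=0$, then $B_k+B_{N-k}\leq B_{N-1}$ and
(\ref{strict}) follows from (\ref{one}). If $B_k>0$, then (\ref{crude}) for $k$
magnons gives $\eps k^{2/d}\geq c$, so $k\geq cN$. In this case (\ref{BN})
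yields
\[
B_N-B_{N-k}-B_k\geq\eps k\bigl[\beta(\kappa)-\beta(2^{-2/d}\kappa)\bigr]
-o(\eps N)\geq c\,\eps N.
\]
All parts of (II) are now established.

\medskip
We return to the periodic lattice in any dimension and prove (III). The bound
(\ref{Mbound}) is elementary. Write $\eta=O_1+O_2$ with
$O_1=\sum_x\eta_x(1-n_{x+e_1})$ and $O_2=\sum_x\eta_xn_{x+e_1}$. By the
triangle and Schwarz inequalities, $\|O_1\psi\|^2$ and $\|O_2^\dagger\psi\|^2$
are at most $L^d\av P$. Since $\|[O_2,O_2^\dagger]\|\leq CL^d$ and $P\geq1$,
\[
M\leq CL^{-d}\av P\leq CL^{-d}E_N/\eps.
\]
Put $\xi=1+\eps^{-1/2}$. In (\ref{prod}) let $u_x$ be $\pi/2$ on a slab of
$\lceil N/L^{d-1}\rceil$ layers and decrease linearly to zero over a distance
$\xi$. Then $\av K\leq CL^{d-1}/\xi$. Both $\av P$ and the deviation of the
magnon number from $N$ are at most $C\xi L^{d-1}$. By (\ref{lip}),
$E_N\leq C\eps\xi L^{d-1}$, and (\ref{Mbound}) follows.

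For (\ref{Mlim}) we need some facts about (\ref{torus}). Its minimizers form a
non-empty set which is compact in $L^2$. The minimum is continuous in $\gamma$
and $\bar\rho$, because the mass can be adjusted by interpolating $u$ linearly
towards $0$ or $\pi/2$. By (I), $L^{2-d}E_N\to\min{\cal E}$. The restriction
$0\leq u\leq\pi/2$ is no obstacle to variations, since the replacement
$u\to\arcsin|\sin u|$ changes neither energy nor mass. A minimizer has
$\sin2u\not\equiv0$, so it solves $\nabla^2u=(d\gamma\cos2u-\nu)\sin2u$ with a
Lagrange multiplier $\nu$. It is thus smooth, and $0<u<\pi/2$ by the strong
maximum principle. In particular $M_->0$.

Consider any sequence of normalized $N$-magnon states $\phi$ with
\be
\av H=E_N+o(L^{d-2}),\qquad\cV=o(L^d).
\label{good}
\ee
We claim that $M\to(\int\sin u\cos u)^2$ along a subsequence, for some
minimizer $u$. By (\ref{Gamma}) we have $\Gamma=o(L^d)$, so (\ref{smooth})
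holds with $\tau\to0$. The profiles, rescaled to the unit torus, are bounded in
$H^1$. Along a subsequence they converge to some $u$, weakly in $H^1$ and
strongly in $L^2$. Then $\rho(L\,\cdot)\to\sin^2u$ in $L^1$ and
$L^{-d}\av P\to2d\int\sin^2u\cos^2u$, while
$\liminf L^{2-d}\av K\geq\int|\nabla u|^2$. As $L^{2-d}\av H\to\min{\cal E}$,
the limit $u$ is a minimizer and $L^{2-d}\av K\to\int|\nabla u|^2$.

This equality leaves no kinetic energy for fluctuations of the phase. To use
it, put $q=\log\tan u$, $q_x=q(x/L)$ and
\[
Z_{xy}=T_{xy}-e^{(q_y-q_x)(n_x-n_y)}.
\]
With $a=q_y-q_x$, a direct calculation gives
\[
\|Z_{xy}\phi\|^2=2D_{xy}\cosh a-(\rho_y-\rho_x)\sinh2a
+p_{xy}(\cosh2a-2\cosh a+1).
\]
On bonds $a=O(1/L)$. We sum the middle term by parts and use $\Gamma=o(L^d)$ in
the last one. Since $\nabla q=\nabla u/(\sin u\cos u)$,
\[
L^{2-d}\sum_b\|Z_b\phi\|^2\to
2\int\bigl(|\nabla u|^2-\nabla q\cdot\nabla\sin^2u
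+|\nabla q|^2\sin^2u\cos^2u\bigr)=0.
\]
Now let $\Phi(\om)=\exp\sum_{x\in\om}q_x$. Then
\[
\|Z_{xy}\phi\|^2=\sum_\om\Phi(\om)^2\,
\bigl|(\phi/\Phi)(\om^{xy})-(\phi/\Phi)(\om)\bigr|^2.
\]
The weight $\Phi$ changes by a bounded factor under $O(L)$ bond exchanges. The
proof of (\ref{move}) therefore applies, with a constant depending on $u$, and
gives
\[
L^{-2d}\sum_{x,y}\|Z_{xy}\phi\|^2\leq CL^{2-d}\sum_b\|Z_b\phi\|^2\to0.
\]
For $x\neq y$, the correlation
$\av{\eta_y^\dagger\eta_x}=\av{T_{xy}\phi,n_x(1-n_y)\phi}$ differs from
$e^{q_y-q_x}\av{n_x(1-n_y)}$ by at most $\|Z_{xy}\phi\|$. Hence
\[
M=\Bigl\langle\Bigl(L^{-d}\sum_xe^{-q_x}n_x\Bigr)
\Bigl(L^{-d}\sum_ye^{q_y}(1-n_y)\Bigr)\Bigr\rangle+o(1).
\]
The mean of each factor tends to $\int\sin u\cos u$. Replacing $n$ by $m$
changes each factor by $O(\ell/L)$, and its variance is then at most
$C\cV/L^d\to0$. This proves the claim.

We apply the measurement to the ground state. By (\ref{overlap}),
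$|\mathbb EM_h-M|\leq\lambda\to0$. By (\ref{meas}) and Markov's inequality, the
outcomes with $\av H_h\leq E_N+\sqrt\delta R^{d-2}$ and $\cV_h\leq\delta N$
have total probability tending to one. Every sequence of such outcomes
satisfies (\ref{good}). The distance of their $M_h$ from $[M_-,M_+]$ thus tends
to zero uniformly. As $0\leq M_h\leq1$ for all outcomes, (\ref{Mlim}) follows.

The Schwarz inequality gives $(\int\sin u\cos u)^2\leq\bar\rho(1-\bar\rho)$,
with equality only for constant $u$. Furthermore
\[
{\cal E}(u)=2d\gamma\bar\rho(1-\bar\rho)+\int|\nabla u|^2
-2d\gamma\int(\sin^2u-\bar\rho)^2.
\]
Let $\gamma_c$ be the infimum of
$\int|\nabla u|^2\big/\bigl(2d\int(\sin^2u-\bar\rho)^2\bigr)$ over non-constant
profiles of mass $\bar\rho$. The constant profile is the only minimizer for
$\gamma<\gamma_c$ and is not a minimizer for $\gamma>\gamma_c$. The lower bound
in (\ref{gammac}) follows from $|\nabla\sin^2u|\leq|\nabla u|$ and the
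Poincar\'e inequality. The upper bound follows from
$\sin^2u=\bar\rho+s\cos2\pi z_1$ with $s\to0$. This finishes the proof of
(III). At half filling the two bounds coincide and $\gamma_c=2\pi^2/d$. For
$d=1$ this is the value predicted in \cite{ADLW,LGW}.

\medskip
For the electronic model (\ref{hub}) with (\ref{Ubound}) and $\Delta\geq1$, at
any filling $0<\bar\rho<1$, we conclude that ODLRO is present if and only if
$(\Delta-1)L^2$ is bounded. Any fixed $\Delta>1$ destroys it in every
dimension, contrary to the expectation in \cite{AKS}. What does change for
$d\geq3$ is that the pairs bind only when there are at least about
$(c_d/(\Delta-1))^{d/2}$ of them. We have proved the single bound state
property (\ref{strict}) for $\kappa$ in compact subsets of $(c_d,\infty)$, but
not for fixed $\Delta$ and $N\to\infty$. Our arguments say nothing about the
repulsive perturbation $\Delta<1$.

\end{document}
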